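\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\SR}{\mathrm{SR}}

\begin{document}

\title{Elementary Bounds on Scott Ranks of Proper and Rigid Polish Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $\CN$ is a proper metric space, then its Scott rank is at most $\omega + 1$. This improves Chan's bound $\omega_1^\CM + 1$, where $\CM$ is any countable dense subspace, and the proof is a single induction using the Bolzano--Weierstrass property.

If $\CN$ is a rigid Polish metric space, then its Scott rank exceeds by at most one the rank of an explicit wellfounded tree which is computably enumerable in $\CM$. This gives a short proof of Chan's theorem that the Scott rank of such a space is below $\omega_1^\CM$.
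\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

One way to compare two tuples in a structure is to ask how long each can imitate the other as new points are added. The back-and-forth relations $\sim_\alpha$ make this precise. In a metric space, $\bar a \sim_0 \bar b$ says that the two tuples have the same matrix of distances, and $\bar a \sim_{\alpha+1} \bar b$ says that a point added to either tuple can be matched by a point added to the other so that $\sim_\alpha$ holds. The Scott rank $\SR(\CN)$ of a space $\CN$ records how many of these relations are needed to separate all the tuples that can be separated (see Definition \ref{scott rank}).

For a countable structure $\CM$, Nadel \cite{Nadel} proved that $\SR(\CM) \leq \omega_1^\CM + 1$, where $\omega_1^\CM$ is the first ordinal not computable from $\CM$. A Polish (that is, complete and separable) metric space may be uncountable, but it can be recovered from any countable dense subspace. This prompted the following question, whose first part is from Fokina, Friedman, Koerwien, and Nies \cite{FFKN} and whose second part is from Chan \cite{Chan}.

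\begin{question}\label{main question}
Suppose $\CM$ is countable and dense in a Polish metric space $\CN$. Must $\SR(\CN)$ be countable? Must it be at most $\omega_1^\CM + 1$?
\end{question}

Compact spaces have Scott rank at most $\omega + 1$ by \cite{FFKN}, and Doucha \cite{Doucha, Erratum} obtained the general bound $\omega_1$. The two main theorems of \cite{Chan} answer Question \ref{main question} positively in two further cases. If $\CN$ is \emph{proper}, meaning that its closed balls are compact, then $\SR(\CN) \leq \omega_1^\CM + 1$. If $\CN$ is \emph{rigid}, meaning that the identity is its only autoisometry, then $\SR(\CN) < \omega_1^\CM$. The proofs pass through an auxiliary rank defined by approximation games, and through illfounded models of set theory supplied by Jensen's model existence theorem and Barwise compactness. Nies and Turetsky \cite{Blog}, sharpening an early version of Chan's work, proved the rigid bound and a bound for individual pairs of tuples by combining games with computability theory. See T\"ornquist \cite{Tornquist} for recent work on the general problem, including new proofs of effective bounds for tuples.

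The purpose of this paper is to prove both of Chan's theorems directly from the definition of $\sim_\alpha$. No games, admissible sets, illfounded orderings, or $\Sigma^1_1$ boundedness arguments are used. The only result from logic that is quoted is that the Kleene--Brouwer ordering of a wellfounded tree is a wellordering.

Section \ref{basics} fixes the definitions. Section \ref{proper} shows that in a proper space, a limit of pairs of tuples which satisfy $\sim_n$ for larger and larger finite $n$ satisfies every $\sim_\alpha$. Section \ref{trees} defines a tree $T$ of finite approximations to a nontrivial autoisometry and compares its rank function $\rho_T$ with the relations $\sim_\alpha$. These two sections are independent of each other. Section \ref{main results} deduces the theorems, the first of which is stronger than the one in \cite{Chan}.

\medskip
\noindent\textbf{Theorem \ref{proper theorem}.} \textit{If $\CN$ is a proper metric space, then $\SR(\CN) \leq \omega + 1$. In particular, $\SR(\CN) < \omega_1^\CM$ for every countable dense subspace $\CM$.}

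\medskip
\noindent\textbf{Theorem \ref{rigid theorem}.} \textit{If $\CN$ is a rigid Polish metric space and $\CM$ is a countable dense subspace, then $\SR(\CN) \leq \rho_T(\emptyset) + 1 < \omega_1^\CM$.}

\medskip
Several of the ideas come from earlier work. Passing to a convergent subsequence of responses in a proper space is taken from \cite[Section 4]{Chan}, where it is applied to approximation games at one fixed ordinal. The observation made here is that if it is applied to the exact relations at increasing finite levels, then it proves the whole theorem. The resulting argument is a topological form of the one by which Hennessy and Milner \cite{HM} treat finitely branching transition systems. Unlike the proofs for compact spaces in \cite{FFKN} and \cite[Section 3]{Chan}, it constructs no isometry.

The method of Lemma \ref{branch}, which builds an autoisometry from matchings with shrinking errors, is due to Doucha \cite{Doucha}. Condition (II) of Definition \ref{tree} and the rounding of exact responses in Lemma \ref{rank} come from the game in \cite[Section 4]{Chan}. Bounding a rank on an uncountable set by a countable tree of approximations is familiar from the Kunen--Martin theorem (see \cite[Section 31]{Kechris}). The simplification comes from measuring all errors against the distance between the first two points matched. This forces every branch to move a point, so one tree, defined from $\CM$ alone, handles all pairs of tuples at once.

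\section{Basics}\label{basics}

Throughout, $\CN = (N,d)$ is a nonempty metric space, regarded as a structure with the binary relations $d(x,y) < q$ and $d(x,y) > q$ for positive rational $q$. An autoisometry is a distance preserving bijection of $N$ with itself. The following is the Scott rank used in \cite{Chan}, written out for this language.

\begin{definition}\label{scott rank}
Let $\bar a, \bar b \in N^p$, where $p \in \omega$.
\begin{itemize}
\item $\bar a \sim_0 \bar b$ means that $d(a_i,a_j) = d(b_i,b_j)$ for all $i,j < p$.
\item $\bar a \sim_{\alpha+1} \bar b$ means that for each $c \in N$ there is an $e \in N$ with $\bar a c \sim_\alpha \bar b e$, and for each $e \in N$ there is a $c \in N$ with $\bar a c \sim_\alpha \bar b e$.
\item At a limit ordinal $\lambda$, the relation $\sim_\lambda$ is the intersection of the $\sim_\alpha$ for $\alpha < \lambda$.
\end{itemize}
Let $\SR(\bar a,\bar b)$ be the least $\alpha$ for which $\bar a \sim_\alpha \bar b$ fails, or $\infty$ if there is none. Put
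$$\SR(\bar a) = \sup\{\SR(\bar a,\bar b) : \bar b \in N^p,\ \SR(\bar a,\bar b) \neq \infty\}, \qquad \SR(\CN) = \sup\{\SR(\bar a) + 1 : \bar a \in N^{<\omega}\}.$$
\end{definition}

\begin{fact}\label{basic properties}
Each $\sim_\alpha$ is reflexive, symmetric, and preserved when the same coordinates are deleted from both tuples. If $\bar a \sim_\alpha \bar b$ and $\beta \leq \alpha$, then $\bar a \sim_\beta \bar b$.
\end{fact}

\begin{proof}
The first statement is an induction on $\alpha$; for deletion, a response for the full tuples also serves for the shortened ones. Adding a coordinate and then deleting it shows that $\sim_{\alpha+1}$ implies $\sim_\alpha$, and the second statement follows.
\end{proof}

\begin{definition}\label{church kleene}
For $X \subseteq \omega$, $\omega_1^X$ is the least ordinal greater than the order type of every $X$-computable wellordering. It is a limit ordinal greater than $\omega$.

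A countable metric space $\CM = (M,d)$, with its points numbered by integers, is identified with the subset of $\omega$ coding its distance relations. Thus $\CM$ computes the distance between any two of its points to any given precision.
\end{definition}

\begin{definition}\label{tree rank}
A \emph{tree} is a nonempty set of finite sequences closed under initial segments. It is \emph{wellfounded} if it has no infinite branch. The rank function of a wellfounded tree $T$ is given by
$$\rho_T(s) = \sup\{\rho_T(t) + 1 : t \in T \text{ extends } s \text{ by one entry}\}.$$
\end{definition}

The next fact is standard. It is the only place where computable ordinals enter.

\begin{fact}\label{computable rank}
If $T$ is a wellfounded tree on $\omega$ which is computably enumerable in $X$, then $\rho_T(\emptyset) < \omega_1^X$.
\end{fact}

\begin{proof}
Label each entry $s(i)$ of each node $s$ with the stage at which $(s(0), \dots, s(i))$ is first enumerated. This produces an isomorphic $X$-computable tree, so one may assume that $T$ is $X$-computable. The Kleene--Brouwer ordering puts $s$ below $t$ if $s$ properly extends $t$ or is smaller than $t$ at their first disagreement. On $T$ it is $X$-computable, and it is a wellordering because $T$ is wellfounded \cite[Section 2.G]{Kechris}. By induction, $\rho_T(s)$ is at most the order type of the set of nodes below $s$.
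\end{proof}

\section{Limits in Proper Metric Spaces}\label{proper}

\begin{lemma}\label{limit}
Let $\CN$ be proper and let $p \geq 1$. Suppose $(\bar a^n, \bar b^n) \to (\bar a, \bar b)$ in $N^p \times N^p$ and $\bar a^n \sim_n \bar b^n$ for all $n \in \omega$. Then $\bar a \sim_\alpha \bar b$ for every ordinal $\alpha$.
\end{lemma}

\begin{proof}
The proof is by induction on $\alpha$, for all $p$ and all such sequences simultaneously. The case $\alpha = 0$ follows from $\bar a^n \sim_0 \bar b^n$ and the continuity of $d$. The limit case is immediate.

Assume the lemma for $\alpha$, and let $c \in N$. For each $n \geq 1$, choose $e^n \in N$ with $\bar a^n c \sim_{n-1} \bar b^n e^n$. Then
$$d(b_0^n, e^n) = d(a_0^n, c).$$
Since $(a_0^n)$ and $(b_0^n)$ converge, the sequence $(e^n)$ is bounded. By properness, there are $1 \leq n_0 < n_1 < \cdots$ and $e \in N$ with $e^{n_k} \to e$. As $n_k - 1 \geq k$, Fact \ref{basic properties} gives $\bar a^{n_k} c \sim_k \bar b^{n_k} e^{n_k}$ for all $k$. These pairs converge to $(\bar a c, \bar b e)$, so $\bar a c \sim_\alpha \bar b e$ by the induction hypothesis. The same argument applies with the two sides exchanged. Hence $\bar a \sim_{\alpha+1} \bar b$.
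\end{proof}

\section{Trees and Ranks}\label{trees}

In this section, $\CN$ is a Polish metric space and $\CM = (M,d)$ is a countable dense subspace. Fix an $\CM$-computable sequence $(m_i : i \geq 1)$ in $M$ in which each point of $M$ occurs at infinitely many odd indices and at infinitely many even indices.

\begin{definition}\label{tree}
Given a sequence $s = ((u_i,v_i) : i \leq k)$ in $M \times M$, write $r_i = 2^{-(i+1)} d(u_0,v_0)$ for $i \in \omega$. Let $T$ consist of the empty sequence together with all such $s$ satisfying the following:
\begin{itemize}
\item[(I)] For $1 \leq i \leq k$, $u_i = m_i$ if $i$ is odd, and $v_i = m_i$ if $i$ is even.
\item[(II)] For $i,j \leq k$, $|d(u_i,u_j) - d(v_i,v_j)| < r_i + r_j$.
\end{itemize}
\end{definition}

The case $i = j = 0$ of (II) says that $u_0 \neq v_0$. Clearly $T$ is a tree. It is computably enumerable in $\CM$, since the finitely many strict inequalities in (II), when true, are confirmed by computing the distances accurately enough.

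\begin{lemma}\label{branch}
If $\CN$ is rigid, then $T$ is wellfounded.
\end{lemma}

\begin{proof}
Suppose $((u_i,v_i) : i \in \omega)$ is an infinite branch, and let $G \subseteq N \times N$ be the set of limits of its convergent subsequences. Since $r_i \to 0$, (II) gives
$$d(x,x') = d(y,y') \quad \text{for all } (x,y),(x',y') \in G.$$
Let $x \in N$. By (I) and the choice of $(m_i)$, some subsequence of $(u_i)$ converges to $x$. By (II), the corresponding subsequence of $(v_i)$ is Cauchy, so it converges to some $y$ with $(x,y) \in G$. Symmetrically, every $y \in N$ is the second coordinate of a member of $G$. Thus $G$ is the graph of an autoisometry $\Phi$.

Now take $j = 0$ in (II) and let $i$ run through a subsequence along which $(u_i,v_i) \to (u_0,\Phi(u_0))$. This gives $d(\Phi(u_0),v_0) \leq r_0 < d(u_0,v_0)$. So $\Phi(u_0) \neq u_0$, and $\CN$ is not rigid.
\end{proof}

\begin{lemma}\label{rank}
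Assume $T$ is wellfounded. Let $s = ((u_i,v_i) : i \leq k)$ be a sequence in $M \times M$ satisfying \textup{(I)}, and let $\bar a, \bar b \in N^{k+1}$ satisfy
\begin{equation}\label{close}
d(u_i,a_i) + d(v_i,b_i) < r_i \quad \text{for all } i \leq k. \tag{$\star$}
\end{equation}
If $\bar a \sim_\alpha \bar b$, then $s \in T$ and $\rho_T(s) \geq \alpha$.
\end{lemma}

\begin{proof}
Since $d(a_i,a_j) = d(b_i,b_j)$, the triangle inequality and \eqref{close} give
$$|d(u_i,u_j) - d(v_i,v_j)| \leq d(u_i,a_i) + d(u_j,a_j) + d(v_i,b_i) + d(v_j,b_j) < r_i + r_j.$$
So $s \in T$, and in particular every $r_i$ is positive.

The bound on the rank is proved by induction on $\alpha$, for all $s$, $\bar a$, and $\bar b$ simultaneously. Let $\beta < \alpha$. Suppose $k+1$ is odd; if it is even, exchange the two sides. Put $u_{k+1} = a_{k+1} = m_{k+1}$. Since $\bar a \sim_{\beta+1} \bar b$, there is a $b_{k+1} \in N$ with $\bar a a_{k+1} \sim_\beta \bar b b_{k+1}$. By density, choose $v_{k+1} \in M$ with $d(v_{k+1},b_{k+1}) < r_{k+1}$. The sequence $t = ((u_i,v_i) : i \leq k+1)$ and the extended tuples satisfy (I) and \eqref{close}. By the induction hypothesis, $t \in T$ and $\rho_T(s) > \rho_T(t) \geq \beta$. As $\beta < \alpha$ was arbitrary, $\rho_T(s) \geq \alpha$.
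\end{proof}

\section{Main Results}\label{main results}

\begin{theorem}\label{proper theorem}
If $\CN$ is a proper metric space, then $\SR(\CN) \leq \omega + 1$. In particular, $\SR(\CN) < \omega_1^\CM$ for every countable dense subspace $\CM$.
\end{theorem}

\begin{proof}
Suppose $\bar a \sim_n \bar b$ for all $n \in \omega$. Then $\SR(\bar a,\bar b) = \infty$, by Lemma \ref{limit} applied to the constant sequence (or by reflexivity, if the tuples are empty). So every value $\SR(\bar a,\bar b)$ is either finite or $\infty$. Hence $\SR(\bar a) \leq \omega$ for all $\bar a$, and $\SR(\CN) \leq \omega + 1 < \omega_1^\CM$.
\end{proof}

\begin{theorem}[Chan \cite{Chan}; Nies and Turetsky \cite{Blog}]\label{rigid theorem}
If $\CN$ is a rigid Polish metric space and $\CM$ is a countable dense subspace, then $\SR(\CN) < \omega_1^\CM$. More precisely, the tree $T$ of Definition \ref{tree} satisfies $\SR(\CN) \leq \rho_T(\emptyset) + 1 < \omega_1^\CM$.
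\end{theorem}

\begin{proof}
By Lemma \ref{branch}, $T$ is wellfounded. Let $\gamma = \rho_T(\emptyset)$. By Fact \ref{computable rank}, $\gamma < \omega_1^\CM$, and so $\gamma + 1 < \omega_1^\CM$.

Suppose $\bar a \sim_\gamma \bar b$ with $\bar a \neq \bar b$. Keeping only one coordinate at which the tuples differ, one obtains points $x \neq y$ with $x \sim_\gamma y$. The strict inequality
$$d(u,x) + d(v,y) < \tfrac{1}{2}\, d(u,v)$$
holds at $(u,v) = (x,y)$, so by continuity and density it holds at some $(u_0,v_0) \in M \times M$. This is \eqref{close} for the one-term sequence $s = ((u_0,v_0))$, for which (I) is vacuous. Lemma \ref{rank} gives $s \in T$ and $\rho_T(s) \geq \gamma = \rho_T(\emptyset)$, which is impossible.

Therefore $\SR(\bar a,\bar b) \leq \gamma$ whenever $\bar a \neq \bar b$, while $\SR(\bar a,\bar a) = \infty$. It follows that $\SR(\CN) \leq \gamma + 1$.
\end{proof}

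\end{document}
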